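\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemp}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A cochain proof of topological T-duality\\ for general circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baraglia's theorem on T-duals of circle bundles, orientable or not, by a calculation with integral singular cochains. The only inputs are the Thom isomorphism and an induction over skeleta. The uniqueness assertion needs a correction, since we show by an example that it is false as originally stated. We prove uniqueness among T-duals with the Poincar\'e property, and show that this property is automatic unless both Chern classes are torsion, with orders sharing a prime factor. The isomorphisms of twisted cohomology, twisted $K$-theory and Courant algebroids are proved for all T-duals in the original sense.
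\end{abstract}

\tableofcontents


\section{Introduction}

In string theory, T-duality relates two circle bundles over a common base, each carrying a class in third integral cohomology called the flux. Bouwknegt, Evslin and Mathai \cite{bem} isolated its topological content for principal bundles, and Baraglia \cite{bar} extended the theory to bundles whose fibres cannot be coherently oriented. The purpose of this paper is to give a simpler proof of his main theorem.\\

We begin with his definition. A {\em pair} $(E,h)$ over a connected triangulable space $M$ is a circle bundle $\pi : E \to M$ with a class $h \in H^3(E,\Z)$. An isomorphism of pairs is a bundle isomorphism over the identity of $M$ which matches the fluxes. The groups $H_1(E_m,\Z)$ form a local system isomorphic to $\Z_\xi$, where $\xi = w_1(E)$. A choice of such an isomorphism will be called a {\em $\xi$-orientation}. It determines a twisted Chern class $c_1(E) \in H^2(M,\Z_\xi)$ and a push-forward $\pi_* : H^3(E,\Z) \to H^2(M,\Z_\xi)$. Two pairs give a diagram
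\begin{equation*}\xymatrix{
& F = E \times_M \hat{E} \ar[dl]_p \ar[dr]^{\hat{p}} & \\
E \ar[dr]_\pi & & \hat{E} \ar[dl]^{\hat{\pi}} \\
& M &
}
\end{equation*}
and they are called {\em T-dual} if
\begin{itemize}
\item $w_1(E) = w_1(\hat{E}) = \xi$,
\item $\pi_* h = c_1(\hat{E})$ and $\hat{\pi}_* \hat{h} = c_1(E)$, for suitable $\xi$-orientations,
\item $p^* h = \hat{p}^* \hat{h}$.
\end{itemize}
The main theorem \cite[Proposition 4.1]{bar} asserts that every pair has a T-dual, that it is unique up to isomorphism, and that the relation is symmetric.\\

{\em With this definition the uniqueness assertion is false.} In Proposition \ref{counter} we exhibit a pair with two non-isomorphic T-duals. The missing condition is the Poincar\'e property of Bunke, Rumpf and Schick \cite{brs}, which asks that the two fluxes be identified on $F$ by an isomorphism of degree one on each torus fibre. In \cite{bar} this is presented as a consequence of the three conditions, while the later paper \cite{bar2} builds it into the definition. We prove the following.
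\begin{itemize}
\item Existence and symmetry hold as stated. In fact every pair has a T-dual with the Poincar\'e property, and this T-dual is unique up to isomorphism (Proposition \ref{main}).
\item Uniqueness holds as originally stated unless $c_1(E)$ and $\pi_* h$ have finite orders with a common prime factor (Proposition \ref{auto}).
\item There is exactly one choice of T-duals which is natural in the base (Proposition \ref{natural}). This is the form in which Mathai and Rosenberg state Baraglia's theorem \cite[Theorem 1.3]{mr}.
\end{itemize}

The proof can be summarised in a few lines. A circle bundle carries an integral $1$-cochain $A$ which plays the part of a connection, with coboundary a Chern cocycle $c$ on the base. Every flux has a representative $H = a + A\hat{c}$, where $a$ and $\hat{c}$ come from the base. Take a bundle $\hat{E}$ with $\delta\hat{A} = \hat{c}$ and put $\hat{H} = a + c\hat{A}$. Then
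\begin{equation*}
\hat{H} - H = \delta(A\hat{A}),
\end{equation*}
which gives existence and the Poincar\'e property together. It does not matter that cochains fail to commute, because hatted factors always stand on the right. Read backwards, the same identity shows that every T-dual with the Poincar\'e property has this form, and this gives uniqueness.\\

Let us compare this with the earlier arguments. Baraglia classifies affine torus bundles, computes the differential $d_2$ of their Leray--Serre spectral sequences, compares the spectral sequences of the maps in the diagram, and uses equivariant cohomology to find the action of gauge transformations on fluxes. Mathai and Rosenberg \cite{mr} give two further proofs. One determines the homotopy type of a classifying space for pairs, as Bunke and Schick \cite{bs} had done in the principal case, and the other uses crossed products of continuous trace algebras. Gomi \cite{gomi} combines Baraglia's ideas with another device from \cite{bs}, a Thom class on an auxiliary $S^3$-bundle; see also \cite{ds}. The proof below needs no spectral sequence, classifying space, operator algebra or $S^3$-bundle, and no separate calculation of the action of gauge transformations on $H^3$.

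The formulas for $H$ and $\hat{H}$ are not new. For differential forms they are those of \cite{bem}. The closest earlier work is that of Kahle and Valentino \cite[Section 2]{kv}, who credit the viewpoint to Freed. Starting from two principal bundles and a trivialisation of the product of their differential Chern cocycles, they write down these two twists and the identity relating them. What we add is the observation that ordinary cochains with local coefficients suffice, and that one decomposition lemma puts both the given pair and every one of its T-duals into this form. The last step is a cochain refinement of a Gysin sequence argument which Bunke and Schick carry out with real coefficients \cite[Section 2.2]{bs}.\\

Sections \ref{cochains} and \ref{tdual} contain the whole proof of the main theorem. Since T-duals need not be unique, one should also check that the isomorphisms of \cite{bar} hold for all of them. We do this for twisted cohomology, twisted $K$-theory and Courant algebroids in Sections \ref{forms}, \ref{kth} and \ref{cour}. These sections follow \cite{bem}, \cite{bs}, \cite{cg} and \cite{bar}, apart from a localisation argument in $K$-theory which covers the T-duals lacking the Poincar\'e property. Section \ref{examp} gives the counterexample.


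\section{Cochains on circle bundles}\label{cochains}

We write $C^*(X,\Lambda)$ for the normalised singular cochains, that is, those vanishing on degenerate simplices. The local system $\Lambda$ is always $\Z$ or $\Z_\xi$. Cup products are written by juxtaposition, using the canonical isomorphism $\Z_\xi \otimes \Z_\xi = \Z$.

Every singular simplex in the base of a fibre bundle lifts to the total space, so pull-back of cochains is injective. We treat it as an inclusion and call the cochains in its image {\em basic}. By normalisation, basic cochains of positive dimension vanish on the fibres.

As usual we reduce the structure group of a circle bundle to ${\rm O}(2)$, which is a deformation retract of ${\rm Homeo}(S^1)$ and of ${\rm Diff}(S^1)$. In this section all circle bundles are $\xi$-oriented and all bases are path-connected.

\subsection{Angular cochains}

The following is an integral version of the angular form of \cite{bt}.

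\begin{defn}
Let $\pi : E \to X$ be a circle bundle. A cochain $y \in C^1(E,\Z_\xi)$ has {\em degree} $n$ if $y(z) = n[z]$ for every $1$-cycle $z$ in a fibre $E_x$, where $[z] \in H_1(E_x,\Z) = (\Z_\xi)_x$. An {\em angular cochain} is a $1$-cochain of degree one whose coboundary is basic.
\end{defn}

Let $D \to X$ be the disc bundle bounded by $E$. We use the Thom isomorphism with local coefficients \cite{thom}: there is a unique class $U \in H^2(D,E;\Z_\xi)$ restricting to the orientation class of each fibre, and multiplication by $U$ is an isomorphism
\begin{equation*}
H^{k-1}(X,\Lambda \otimes \Z_\xi) \to H^{k+1}(D,E;\Lambda).
\end{equation*}
The push-forward $\pi_*$ is the connecting map of $(D,E)$ followed by the inverse of this isomorphism. Our first lemma restates these facts in terms of cochains on $E$.

\begin{lemp}\label{decomp}
Angular cochains exist. If $A$ is one, then every $y \in C^k(E,\Lambda)$ with basic coboundary can be written as
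\begin{equation*}
y = u + Av + \delta w,
\end{equation*}
where $u$ is basic and $v$ is a basic cocycle. For such $u$ and $v$, a cocycle of the form $u + Av$ or $u + (-1)^{k-1}vA$ has push-forward $[v]$.
\end{lemp}

\begin{proof}
The cochains with basic coboundary represent the cocycles of the quotient complex $Q = C^*(E)/C^*(X)$. In the exact sequence
\begin{equation*}
0 \to C^*(D,E) \to C^*(D)/C^*(X) \to Q \to 0
\end{equation*}
the middle term is acyclic, because $D \to X$ is a homotopy equivalence. So the connecting map $\Phi : H^k(Q) \to H^{k+1}(D,E)$ is an isomorphism. It is given by $\Phi(y) = [\delta\tilde{y} - \delta y]$, where $\tilde{y}$ is any extension of $y$ to $D$ and the basic cochain $\delta y$ is pulled back to $D$. On cocycles it is the connecting map of $(D,E)$.

Restricting to fibres, we see that $\Phi(A) = U$ exactly when $A$ has degree one. Hence angular cochains exist. For a basic $(k-1)$-cocycle $v$, the extensions $\tilde{A}v$ and $v\tilde{A}$ give
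\begin{equation*}
\Phi(Av) = U[v] = [v]U = \Phi\big( (-1)^{k-1} vA \big).
\end{equation*}
This proves the statement about push-forwards. By the Thom isomorphism it also shows that every class in $H^k(Q)$ is represented by some $Av$, which is the required decomposition.
\end{proof}

In particular, any $y \in C^1(E,\Z_\xi)$ with basic coboundary has the form
\begin{equation}\label{degn}
y = u + nA + \delta w,
\end{equation}
with $u$ basic and $n$ an integer, and so it has degree $n$. It follows that the class of $\delta A$ in $H^2(X,\Z_\xi)$ does not depend on $A$. By the formula for $\Phi$ it is minus the restriction of $U$ to the zero section. Thus up to sign it is the twisted Euler class, and we take
\begin{equation*}
c_1(E) = [\delta A].
\end{equation*}
Sign conventions for $c_1$ and $\pi_*$ do not affect which pairs are T-dual, as a change in either is undone by reversing the $\xi$-orientation of $\hat{E}$. By adding a basic cochain to $A$ we can make $\delta A$ any chosen representative of $c_1(E)$.

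\subsection{Classification}

The second lemma is the classical classification of circle bundles by obstruction theory \cite{ste}, with the angular cochain carried along.

\begin{lemp}\label{class}
For every cocycle $c \in C^2(M,\Z_\xi)$ there is a circle bundle $E \to M$ with an angular cochain $A$ such that $\delta A = c$. If $(E',A')$ is another, there is a bundle isomorphism $\phi : E' \to E$ for which $\phi^*A - A'$ is a coboundary.
\end{lemp}

\begin{proof}
Triangulate $M$ and order its vertices. Restricting cochains to the simplices of the triangulation induces an isomorphism on cohomology.

Suppose $E$ has an angular cochain $A$ and a section $s$ over the $1$-skeleton. For a $2$-simplex $\sigma$, let $o_s(\sigma)$ be the winding number of $s$ around $\partial\sigma$, that is, the class of $s(\partial\sigma)$ in $H_1(E|_\sigma,\Z)$. Over $\sigma$ we have $\delta A = \delta b$ with $b$ basic, and $A - b$ is a cocycle of degree one on $E|_\sigma \simeq S^1$. Evaluating it on $s(\partial\sigma)$ gives
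\begin{equation}\label{wind}
o_s(\sigma) = (s^*A)(\partial\sigma) - (\delta A)(\sigma).
\end{equation}

For existence, take the bundle $(\Z_\xi \otimes \R)/\Z_\xi$ over the $1$-skeleton, with its zero section $s$. Attach $\sigma \times S^1$ over each $2$-simplex by a loop of rotations, chosen so that $o_s(\sigma) = -c(\sigma)$. Since $\delta c = 0$, the result is trivial over the boundary of each $3$-simplex and so extends to the $3$-skeleton. It then extends to $M$, because principal circle bundles over $S^k$ are trivial for $k \ge 3$. By (\ref{wind}) its Chern class is $[c]$, so we can choose $A$ with $\delta A = c$.

For uniqueness, choose $s$ so that $s^*A$ vanishes on every edge. This is possible because an extra turn around the fibre along an edge changes the value on that edge by a generator. Choose $s'$ in the same way for $A'$. Over the $1$-skeleton let $\phi$ be the orientation-preserving fibrewise isometry with $\phi s' = s$. By (\ref{wind}) we have $o_s = o_{s'}$, so $\phi$ extends to the $2$-skeleton. It extends to $M$ because $\pi_k(S^1) = 0$ for $k \ge 2$. Now $\phi^*A - A'$ is a cocycle of degree zero, so by (\ref{degn}) it is cohomologous to a basic cocycle $u$. Its pull-back by $s'$ vanishes on every edge, and therefore $[u] = 0$.
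\end{proof}


\section{T-duality of circle bundles}\label{tdual}

We first express the Poincar\'e property in terms of cochains. Let $E,\hat{E}$ be $\xi$-oriented and let $z,\hat{z}$ be loops in their fibres over the same point. Write $z \times \hat{z}$ for the standard product cycle in $F$. It is the image of the triangle $(0,0),(1,0),(1,1)$ of the unit square, minus the image of the triangle $(0,0),(0,1),(1,1)$. We say that $B \in C^2(F,\Z)$ has {\em degree} $n$ if
\begin{equation*}
B(z \times \hat{z}) = n[z][\hat{z}]
\end{equation*}
for all such loops. Two rules suffice to compute degrees.
\begin{itemize}
\item Coboundaries have degree zero. So do cochains pulled back from $E$ or $\hat{E}$, since both triangles project to degenerate simplices.
\item If $y$ and $\hat{y}$ are $1$-cochains on $E$ and $\hat{E}$ of degrees $n$ and $\hat{n}$, then $y\hat{y}$ has degree $n\hat{n}$. Indeed it takes the value $y(z)\hat{y}(\hat{z})$ on the first triangle and zero on the second.
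\end{itemize}

\begin{defn}
Let $(E,h)$ and $(\hat{E},\hat{h})$ be T-dual, with fluxes represented by cocycles $H$ and $\hat{H}$. A {\em connecting cochain} is a cochain $B \in C^2(F,\Z)$ with $\delta B = \hat{H} - H$. The pairs have the {\em Poincar\'e property} if there is a connecting cochain of degree one, for some $\xi$-orientations which make them T-dual.
\end{defn}

By the first rule this does not depend on the choice of $H$ and $\hat{H}$. Reversing both orientations changes nothing, so we may fix the orientation of $E$ once and for all. The usual formulation in terms of gerbes is recalled in Section \ref{kth}.

\begin{prop}\label{main}
Every pair $(E,h)$ has a T-dual with the Poincar\'e property, and any two such T-duals are isomorphic. T-duality and the Poincar\'e property are symmetric, so dualising twice returns $(E,h)$.
\end{prop}

\begin{proof}
Let $A$ be an angular cochain on $E$ and put $c = \delta A$. By Lemma \ref{decomp} we can represent $h$ by
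\begin{equation*}
H = a + A\hat{c},
\end{equation*}
where $a$ is basic and $\hat{c}$ is a basic cocycle representing $\pi_* h$. The equation $\delta H = 0$ reads $\delta a + c\hat{c} = 0$. By Lemma \ref{class} there is a circle bundle $\hat{E}$ with an angular cochain $\hat{A}$ such that $\delta\hat{A} = \hat{c}$. Put
\begin{equation*}
\hat{H} = a + c\hat{A}.
\end{equation*}
Then $\delta\hat{H} = \delta a + c\hat{c} = 0$, and $\hat{h} = [\hat{H}]$ has push-forward $[c]$ by Lemma \ref{decomp}. On $F$ we have
\begin{equation*}
\delta(A\hat{A}) = c\hat{A} - A\hat{c} = \hat{H} - H,
\end{equation*}
and $A\hat{A}$ has degree one. This proves existence.

For uniqueness we use the following lemma, which is proved below.

\begin{lemp}\label{normal}
Let $(E',h')$ be any T-dual of $(E,h)$, let $H'$ represent $h'$ and let $\delta B = H' - H$. Then $B$ has some degree $n$, and there is $Y \in C^1(E',\Z_\xi)$ of degree $n$ with
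\begin{equation*}
\delta Y = \hat{c}, \qquad h' = [a + cY].
\end{equation*}
\end{lemp}

If $(E',h')$ has the Poincar\'e property we can take $n = 1$, so that $Y$ is an angular cochain. Lemma \ref{class} gives an isomorphism $\phi : E' \to \hat{E}$ for which $\phi^*\hat{A} - Y$ is a coboundary. Hence
\begin{equation*}
\phi^*\hat{h} = [a + c\,\phi^*\hat{A}] = [a + cY] = h'.
\end{equation*}

Finally, the three conditions for T-duality are visibly symmetric. Exchanging the two pairs changes the sign of both $B$ and $z \times \hat{z}$, so it preserves the Poincar\'e property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
Since $c_1(E') = [\hat{c}]$, there is an angular cochain $A'$ on $E'$ with $\delta A' = \hat{c}$. The cochain
\begin{equation*}
\delta(B - AA') = H' - a - cA'
\end{equation*}
is basic for the circle bundle $E \times_M E' \to E'$, and $A$ is an angular cochain for this bundle. By Lemma \ref{decomp} we have $B - AA' = u + Av + \delta w$, where $u,v$ are cochains on $E'$ and $\delta v = 0$. Put $Y = A' + v$. Then $\delta Y = \hat{c}$ and
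\begin{equation*}
B = u + AY + \delta w.
\end{equation*}
By (\ref{degn}) the cochain $Y$ has some degree $n$, and by the two rules $B$ has the same degree. Applying $\delta$ gives $H' = a + cY + \delta u$.
\end{proof}

The same lemma tells us how far an arbitrary T-dual can be from having the Poincar\'e property.

\begin{prop}\label{auto}
Let $(E',h')$ be a T-dual of $(E,h)$, and let $k,\hat{k}$ be the orders of $c_1(E)$ and $\pi_*h$.
\begin{itemize}
\item[(i)] If one of $k,\hat{k}$ is infinite, or if they are finite and coprime, the Poincar\'e property holds. In these cases all T-duals of $(E,h)$ are isomorphic.
\item[(ii)] In every case, for each prime $\ell$ there is a connecting cochain whose degree is not divisible by $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Keep the notation above and use (\ref{degn}) to write $Y = b + nA' + \delta f$ with $b$ basic. The equation $\delta Y = \hat{c}$ gives $n[\hat{c}] = [\hat{c}]$. Pushing forward $h' = [a + cb + ncA']$ gives $n[c] = [c]$. If either order is infinite, then $n = 1$ and we are done.

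Otherwise $n \equiv 1$ modulo $k$ and modulo $\hat{k}$. Choose cochains $e,\hat{e}$ on $M$ with $\delta e = kc$ and $\delta\hat{e} = \hat{k}\hat{c}$. Then $(kA - e)(\hat{k}A' - \hat{e})$ is a cocycle of degree $k\hat{k}$. By adding multiples of it to $B$ we can change $n$ by any multiple of $k\hat{k}$. If $k$ and $\hat{k}$ are coprime we can reach $n = 1$, which proves (i). In general $n$ and $n + k\hat{k}$ are coprime, which proves (ii).
\end{proof}

\begin{prop}\label{natural}
There is exactly one rule which assigns an isomorphism class of T-duals to every pair, over every base, and commutes with pull-back. It is the rule given by Proposition \ref{main}.
\end{prop}

\begin{proof}
Angular cochains and connecting cochains of degree one pull back to cochains of the same kind, so the rule of Proposition \ref{main} commutes with pull-back. Conversely, extend a given bundle $E$ to $M \vee S^2$ by placing the Hopf bundle over $S^2$. The flux extends by Mayer--Vietoris, since $H^3(S^1,\Z) = 0$. The extended bundle has a Chern class of infinite order, so every T-dual of the extended pair has the Poincar\'e property, and so does its restriction to $M$. Any rule which commutes with pull-back must therefore choose the T-dual of Proposition \ref{main}.
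\end{proof}


\section{Twisted cohomology}\label{forms}

In this section and the next two, $M$ and the bundles are smooth, and $(E,h)$, $(\hat{E},\hat{h})$ are T-dual. We do not assume the Poincar\'e property.\\

Let $\R_\xi$ be the flat line bundle $\Z_\xi \otimes \R$. Connections for the structure group ${\rm O}(2)$ give $\R_\xi$-valued $1$-forms $\theta,\hat{\theta}$ on $E,\hat{E}$ with fibre integral one. Their curvatures $R = d\theta$ and $\hat{R} = d\hat{\theta}$ represent the real Chern classes. The forms on $E$ which are invariant under local rotations are those of the shape $\alpha + \theta \wedge \beta$, with $\alpha,\beta$ from $M$. They compute cohomology with coefficients in $\R$ or $\R_\xi$. To see this, pass to the double cover defined by $\xi$, average over the circle action, and take eigenspaces of the deck transformation.

Thus $h$ has a representative $H_3 + \theta \wedge \beta$ with $[\beta] = [\hat{R}]$, and after adding a basic form to $\hat{\theta}$ we have $\beta = \hat{R}$. Now using $H,\hat{H}$ for differential forms, we set
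\begin{equation}\label{hforms}
H = H_3 + \theta \wedge \hat{R}, \qquad \hat{H} = H_3 + R \wedge \hat{\theta}.
\end{equation}
As before $\hat{H}$ is closed and $\hat{H} - H = d(\theta \wedge \hat{\theta})$. So the real class $\hat{h} - [\hat{H}]$ is killed by both $\hat{p}^*$ and $\hat{\pi}_*$. By the Gysin sequence of $\hat{p}$ it equals $[R \wedge (e + t\hat{\theta})]$, where $e + t\hat{\theta}$ is closed, $e$ is basic and $t$ is constant. Pushing forward gives $t[R] = 0$. If $[R] = 0$ the class vanishes. Otherwise $t = 0$, so $e$ is closed and we replace $\hat{\theta}$ by $\hat{\theta} + e$. In either case the forms (\ref{hforms}) now represent $h$ and $\hat{h}$.\\

Write $H^*(E,H)$ and $H^*(E,(\xi,H))$ for the cohomology of $d_H = d + H\wedge$ on forms with values in $\R$ and $\R_\xi$ respectively.

\begin{prop}
The Hori transform $T(\alpha + \theta \wedge \beta) = \beta - \hat{\theta} \wedge \alpha$ induces isomorphisms
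\begin{equation*}
H^*(E,H) \simeq H^{*-1}(\hat{E},(\xi,\hat{H})), \qquad H^*(E,(\xi,H)) \simeq H^{*-1}(\hat{E},\hat{H}).
\end{equation*}
\end{prop}

\begin{proof}
The quotient of all forms by the invariant ones is acyclic for $d$. The lowest component of a $d_H$-closed element of the quotient is $d$-closed, hence equal to some $d\zeta$, and subtracting $d_H\zeta$ leaves only higher components. After finitely many steps we reach zero. So invariant forms also compute twisted cohomology.

In the coordinates $(\alpha,\beta)$ we have
\begin{equation*}
T = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \qquad
d_H = \begin{pmatrix} d + H_3 & R \\ \hat{R} & -(d + H_3) \end{pmatrix},
\end{equation*}
and $d_{\hat{H}}$ is obtained by exchanging $R$ and $\hat{R}$. For any operators $s,x,y$,
\begin{equation}\label{matrix}
T \begin{pmatrix} s & x \\ y & -s \end{pmatrix} T^{-1} = - \begin{pmatrix} s & y \\ x & -s \end{pmatrix}.
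\end{equation}
Hence $T d_H T^{-1} = -d_{\hat{H}}$.
\end{proof}


\section{Twisted $K$-theory}\label{kth}

Represent $h,\hat{h}$ by gerbes $\mathcal{G},\hat{\mathcal{G}}$. We use the standard dictionary between gerbes and cocycles. Gerbes on a space $X$, with stable isomorphisms up to $2$-isomorphism, form a groupoid. So do integral $3$-cocycles, an arrow $H \to H'$ being a solution of $\delta B = H' - H$ modulo coboundaries. Both are models for the fundamental groupoid of the space of maps $X \to K(\Z,3)$. They are therefore equivalent, compatibly with pull-back, and the automorphism given by a line bundle corresponds to its Chern class.

An isomorphism $\eta : p^*\mathcal{G} \to \hat{p}^*\hat{\mathcal{G}}$ thus corresponds to a connecting cochain $B$. Trivialising the gerbes on the circles $E_m,\hat{E}_m$ turns $\eta$ into a line bundle on $E_m \times \hat{E}_m$. Its Chern class is $[B + b - \hat{b}]$, where $b,\hat{b}$ are primitives of the flux cocycles on the two circles. As $b$ and $\hat{b}$ vanish on $z \times \hat{z}$, its Chern number is the degree of $B$, which we also call the degree of $\eta$. So, with the tori oriented by $z \times \hat{z}$, our Poincar\'e property is that of \cite{brs} and \cite{bar}.\\

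We use compactly supported $K$-theory twisted by graded gerbes, and the following properties of it \cite{as}, \cite{cw}, \cite{fht}. Proper maps induce pull-backs. Isomorphisms of twists induce isomorphisms, with a line bundle acting by tensor product. A circle bundle has a push-forward, which lowers the grading by one, changes the twist by $\xi$ and satisfies the projection formula. All of these operations are compatible with Mayer--Vietoris sequences. The composition $\hat{p}_* \circ \eta_* \circ p^*$ then defines
\begin{equation*}
T : K^*(E,h) \to K^{*-1}(\hat{E},(\xi,\hat{h})), \qquad
T_\xi : K^*(E,(\xi,h)) \to K^{*-1}(\hat{E},\hat{h}).
\end{equation*}

\begin{prop}
Suppose $M$ has a finite good cover. If $\eta$ has degree one, then $T$ and $T_\xi$ are isomorphisms. For arbitrary T-dual pairs there are isomorphisms of groups
\begin{equation*}
K^*(E,h) \simeq K^{*-1}(\hat{E},(\xi,\hat{h})), \qquad K^*(E,(\xi,h)) \simeq K^{*-1}(\hat{E},\hat{h}).
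\end{equation*}
\end{prop}

\begin{proof}
Let $\eta$ have degree $n$. Over a contractible open set $V$ the bundles and twists are trivial, and $K^*(V \times S^1) = K^*(V) \oplus K^*(V)x$, where $x$ generates $K^1(S^1)$. Here $K^*(V) \simeq \Z$ by Poincar\'e duality. The isomorphism $\eta$ acts as multiplication by the class $1 \pm n x\hat{x}$ of a line bundle on the torus. So both transforms take the form
\begin{equation*}
\alpha + \beta x \mapsto \pm\beta \pm n\alpha\hat{x},
\end{equation*}
which becomes an isomorphism after tensoring with $\Z_{(\ell)}$, for any prime $\ell \nmid n$.

If $V_1,\dots,V_r$ is a good cover, then $V_1 \cup \dots \cup V_{r-1}$ and its intersection with $V_r$ have good covers by at most $r-1$ sets. Induction on $r$, using Mayer--Vietoris and the five lemma, shows that all the groups are finitely generated and that $T,T_\xi$ are isomorphisms after localising at any $\ell \nmid n$. For $n = 1$ this is the first assertion.

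In general, Proposition \ref{auto}(ii) provides for each prime $\ell$ an $\eta$ whose degree is prime to $\ell$. The groups in question are therefore isomorphic after localising at any prime. A finitely generated abelian group is determined by its rank and its primary torsion subgroups, so the second assertion follows.
\end{proof}


\section{Courant algebroids}\label{cour}

Take $H,\hat{H}$ as in (\ref{hforms}). The invariant sections of $TE \oplus T^*E$ form a Courant algebroid $\mathcal{E}(E,H)$ over $M$. They act faithfully on invariant forms by contraction and wedge product, and the bracket is the derived bracket $[v,w]_H = [[d_H,v],w]$ of \cite{kos}. The connection $\theta$ identifies $\mathcal{E}(E,H)$ with $TM \oplus \R_\xi \oplus \R_\xi \oplus T^*M$, and $\hat{\theta}$ does the same for $\mathcal{E}(\hat{E},\hat{H})$.

\begin{prop}
The map $\psi(X,x,y,\zeta) = (X,y,x,\zeta)$ is an isomorphism of Courant algebroids $\mathcal{E}(E,H) \to \mathcal{E}(\hat{E},\hat{H})$.
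\end{prop}

\begin{proof}
The map preserves the anchor $X$ and the quadratic form $\zeta(X) + xy$. A section $v = (X,x,y,\zeta)$ acts on $(\alpha,\beta)$ by the matrix being conjugated in (\ref{matrix}), with $s = i_X + \zeta\wedge$. So $TvT^{-1} = -\psi(v)$. Since also $Td_HT^{-1} = -d_{\hat{H}}$, conjugating the derived bracket by $T$ gives $\psi[v,w]_H = [\psi v,\psi w]_{\hat{H}}$.
\end{proof}

If the opposite sign of $H$ is used in the bracket, the same proof applies after replacing $(H_3,\hat{\theta})$ by $(-H_3,-\hat{\theta})$.


\section{An example}\label{examp}

We finish by showing that the exception in Proposition \ref{auto}(i) cannot be removed. All bundles in this section are principal and all coefficients are $\Z$.

\begin{prop}\label{counter}
There is a pair over a finite $3$-dimensional simplicial complex which has two non-isomorphic T-duals. There is also such a pair over a closed $6$-manifold.
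\end{prop}

\begin{proof}
Let the cube roots of unity act on $S^5 \subset \mathbb{C}^3$ and $S^1 \subset \mathbb{C}$ by scalar multiplication. Put $N = S^5/\Z_3$ and $P = (S^5 \times S^1)/\Z_3$, a circle bundle over $N$. The map $[x,t] \mapsto (t^{-1}x,t^3)$ identifies $P$ with $S^5 \times S^1$. In particular $P$ is not the trivial bundle, so $c_1(P)$ generates $H^2(N) = \Z_3$. The K\"unneth formula gives
\begin{equation*}
H^1(N \times N) = 0, \qquad H^3(N \times N) = {\rm Tor}(\Z_3,\Z_3) = \Z_3, \qquad H^3(P \times P) = 0.
\end{equation*}

Let $M$ be the $3$-skeleton of a triangulation of $N \times N$. Restriction to $M$ is bijective on $H^i$ for $i \le 2$ and injective on $H^3$. Let $E,\hat{E} \to M$ be the pull-backs of $P$ by the two projections, so that $F$ is the restriction of $P \times P$ to $M$. Let $\nu \in H^3(M)$ be the restriction of a generator of $H^3(N \times N)$. Then
\begin{itemize}
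\item $H^1(M) = 0$ and $c_1(\hat{E})$ has order three,
\item $c_1(E)c_1(\hat{E}) = 0$, because $H^4(M) = 0$,
\item $\nu \neq 0$, but $\nu$ pulls back to zero on $F$, because $H^3(P \times P) = 0$.
\end{itemize}

Choose angular cochains $A,\hat{A}$ with coboundaries $c,\hat{c}$, and a cochain $a$ on $M$ with $\delta a + c\hat{c} = 0$. As in Proposition \ref{main}, the fluxes $h = [a + A\hat{c}]$ and $\hat{h} = [a + c\hat{A}]$ define T-dual pairs. The class $\hat{\pi}^*\nu$ is killed by $\hat{\pi}_*$ and by $\hat{p}^*$, so $(\hat{E},\hat{h} + \hat{\pi}^*\nu)$ is also T-dual to $(E,h)$. Moreover $\hat{\pi}^*\nu \neq 0$, since by the Gysin sequence the kernel of $\hat{\pi}^*$ on $H^3(M)$ is $c_1(\hat{E})H^1(M) = 0$.

It remains to show that every bundle automorphism $\phi$ of $\hat{E}$ fixes $\hat{h}$. If $\phi$ reversed the orientation of the fibres, then $-\phi^*\hat{A}$ would be an angular cochain with coboundary $-\hat{c}$. This would give $2c_1(\hat{E}) = 0$, which is false. So $\phi^*\hat{A} - \hat{A}$ is a cocycle of degree zero. It is a coboundary by (\ref{degn}), as $H^1(M) = 0$. Hence $\phi^*\hat{h} = [a + c\,\phi^*\hat{A}] = \hat{h}$, and the two T-duals are not isomorphic.

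For a smooth example, embed $M$ in $\R^7$ and let $W$ be a smooth compact regular neighbourhood. Lefschetz duality gives $H^i(W,\partial W) \simeq H_{7-i}(M) = 0$ for $i \le 3$. So the map $\partial W \to W \simeq M$ is bijective on $H^i$ for $i \le 2$ and injective on $H^3$. The three listed properties therefore survive pull-back to the closed $6$-manifold $\partial W$, and they are all that we used.
\end{proof}

\begin{rem}
The step of \cite{bar} which fails is Lemma 4.2. It states that a class in $H^3(\hat{E},\Z)$ killed by $\hat{\pi}_*$ and $\hat{p}^*$ is pulled back from $c_1(E)H^1(M,\Z_\xi)$, and $\hat{\pi}^*\nu$ is a counterexample. By Proposition \ref{main} the second T-dual above lacks the Poincar\'e property, so \cite[Proposition 7.3]{bar} fails for it as well. The uniqueness statement of \cite[Theorem 1.1(b)]{gomi} contains Baraglia's and needs the same correction. The uniqueness theorem of \cite{bs}, which rests on a stronger definition, is not affected.
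\end{rem}


\end{document}
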